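\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CFL}{\mathcal{CFL}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A changemaker obstruction to untwisting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot has untwisting number one if it is nontrivial and can be unknotted by a single null-homologous full twist. \.{I}nce showed that the Montesinos trick fails for such knots, and obtained an inequality for the correction terms of the branched double cover when the signature is zero. We prove a surgery formula for these correction terms whenever the cover is an $L$-space. It needs no hypothesis on the signature, and it adds a monotonicity condition to the inequality. For alternating knots of signature zero it yields a changemaker obstruction. We also give constructions of untwistings. As applications, we compute the untwisting number of every alternating knot of genus one, and we show that the six $10$-crossing knots for which \.{I}nce excluded only one sign of twist all have untwisting number one.
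\end{abstract}
\maketitle

\section{Introduction}

The oldest measure of the distance from a knot $K$ to the unknot is its \emph{unknotting number} $u(K)$. A crossing change is a full twist on two oppositely oriented strands, and Mathieu and Domergue \cite{MD} considered what happens when more strands are allowed. A \emph{positive} (respectively \emph{negative}) \emph{twist}, also called a generalized crossing change, is $+1$ (respectively $-1$) surgery on an unknot having linking number zero with $K$. The \emph{untwisting number} $tu(K)$ is the least number of twists needed to unknot $K$.

Much of what is known about knots with $u(K)=1$ comes from the Montesinos trick, which presents the branched double cover $\Sigma(K)$ as half-integer surgery on a knot in $S^3$. Ozsv\'ath and Szab\'o \cite{OS05} drew two kinds of information from it. The first is an inequality and a congruence for the correction terms of $\Sigma(K)$, and uses only a definite $4$-manifold. The second comes from the knot surgery formula, and compares different $\mathrm{spin}^c$ structures with each other; see also \cite{NW,OwS}. Greene \cite{Gr} turned the second kind into his changemaker obstruction, which McCoy \cite{Mc} proved to be complete for alternating knots.

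In \cite{In}, \.{I}nce showed that the Montesinos trick fails for knots with $tu(K)=1$. He recovered the first kind of information when the signature $\sigma(K)$ is zero. The second kind was lost, and in the remaining case $\sigma(K)=\pm2$ his $4$-manifold is indefinite. Allen and Livingston \cite{AL} carried the construction over to twists of even linking number. Other obstructions to untwisting appear in \cite{AIKRT,IPT,KMRS}.

In Section \ref{sec:formula} we obtain both kinds of information, in every signature. Write $\s_0$ for the spin structure on $\Sigma(K)$.

\begin{thm}\label{thm:main}
Let $K$ be a knot with $tu(K)=1$ such that $Y=\Sigma(K)$ is an $L$-space, and let $D=\det K$. Mirror $K$, if necessary, so that either $\sigma(K)=2$, or $\sigma(K)=0$ and $K$ is unknotted by a negative twist. Then there are a generator $T$ of $H^2(Y)$ and integers $V_0,\dots,V_{(D-1)/2}$ such that
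\begin{equation}\label{eq:main}
d(Y,\s_0+jT)=\frac{(D-2j)^2}{2D}-\frac{2-\sigma(K)}{4}-2V_j,
\end{equation}
and
\[
V_j\ge0,\qquad 0\le V_j-V_{j+1}\le2 .
\]
\end{thm}

When $\sigma(K)=0$, the integrality and nonnegativity of the $V_j$ follow from \cite{In}. When $\sigma(K)=2$, nonnegativity is a Heegaard Floer counterpart of the real Fr{\o}yshov inequality of Konno, Miyazawa and Taniguchi \cite{KMT}. The monotonicity is the main point. In Section \ref{sec:changemaker} we combine it with Donaldson's theorem, following Greene.

\begin{thm}\label{thm:changemaker}
Let $K$ be a nontrivial alternating knot with $\sigma(K)=0$ which is unknotted by a single negative twist. Let $G$ be the negative definite Goeritz matrix, of size $r\times r$, of a reduced alternating diagram of $K$. Then there are positive integers $b_0,b_1,\dots,b_r$, with $b_0$ odd, such that
\begin{enumerate}
\item $-G$ is a Gram matrix of the lattice
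\[
\Gamma(b_0;b_1,\dots,b_r)=\Big\{y\in\Z^{r+1}:\sum_{i=0}^r b_iy_i=0\Big\},\qquad |y|^2=2y_0^2+y_1^2+\dots+y_r^2;
\]
\item $(b_0,\dots,b_r)$ is a \emph{changemaker}: every integer between $0$ and $b_0+\dots+b_r$ is a sum of some of the $b_i$, each index being used at most once.
\end{enumerate}
\end{thm}

This implies \.{I}nce's obstruction for alternating knots, and is strictly stronger for infinitely many knots (Note \ref{note:compare}). In Section \ref{sec:constructions} we give two ways of constructing twists, and in Section \ref{sec:examples} we show that obstruction and construction meet in genus one.

\begin{thm}\label{thm:genusone}
An alternating knot of genus one has untwisting number $1$ if and only if it or its mirror is one of the pretzel knots
\[
P(1,1,r),\qquad P(1,7,r),\qquad P(3,5,r),\qquad P(1,r,\pm2-r)\qquad(r\text{ odd}).
\]
Every other alternating knot of genus one has untwisting number $2$.
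\end{thm}

For example, $8_3=P(1,3,-5)$ and $9_5=P(3,5,1)$ have untwisting number one. \.{I}nce \cite[Theorem 1.3]{In} listed six $10$-crossing knots for which he could exclude one sign of twist but not the other. None of them has unknotting number one \cite{KM,OS05}, but the other sign always occurs.

\begin{thm}\label{thm:six}
The knots $10_{22}$, $10_{34}$, $10_{35}$, $10_{48}$, $10_{87}$ and $10_{90}$ have untwisting number $1$.
\end{thm}

We do not prove the converse of Theorem \ref{thm:changemaker}, so the classification of all alternating knots with untwisting number one remains open; see Question \ref{q:converse}.

To prove Theorem \ref{thm:main}, we write $Y$ as surgery on a two-component link whose components are exchanged by an involution. The link surgery complex of Manolescu and Ozsv\'ath \cite{MO} is spread over a plane, and the involution, composed with conjugation, reflects this plane in a line. When $Y$ is an $L$-space, its correction terms can be read off along that line, where the complex resembles the mapping cone of a knot. Composing an involution with conjugation is the idea behind real Floer theory \cite{KMT,GM}, although we use only ordinary Heegaard Floer homology. Our numerical invariants are modeled on the involutive correction terms of Hendricks and Manolescu \cite{HM}, and the last step is modeled on the formula of Ni and Wu \cite{NW}.

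\medskip
\noindent\textbf{Convention.} Manifolds are smooth and oriented. Singular homology has coefficients in $\Z$, and Floer homology has coefficients in $\F=\Z/2$. The right-handed trefoil has signature $-2$. The generator of $HF^-(S^3)$ has degree $0$, so for an $L$-space $HF^-(Y,\s)\cong\F[U]$ is generated in degree $d(Y,\s)$. All elements of graded groups are homogeneous, and direct products are taken degree by degree.

\section{Preliminaries}

\subsection{Twists and the branched double cover}\label{sub:cover}

Suppose that $K$ is obtained from the unknot $O$ by $\epsilon$-surgery on an unknot $c$, where $\epsilon=\pm1$ and $\lk(c,O)=0$. Equivalently, $K$ is unknotted by a twist of sign $-\epsilon$. The preimage of $c$ in $\Sigma(O)=S^3$ is a link $L=L_1\cup L_2$, whose components are exchanged by the covering involution $\tau$. We orient it so that $L_2=-\tau(L_1)$. Then $Y=\Sigma(K)$ is surgery on $L$ with linking matrix
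\[
\Lambda=\begin{pmatrix}a&l\\ l&a\end{pmatrix},\qquad a-l=\epsilon,\qquad a+l=\pm D.
\]
Let $W$ be the trace of this surgery, and let $x_1,x_2\in H_2(W)$ be the classes of the handles. By \cite[Proposition 4.2]{In} or \cite[Section 4]{AL}, we have $\sigma(W)=2\epsilon+\sigma(K)$. Moreover $a$ is odd \cite[Section 4]{AL}, so $l$ is even.

The eigenvalues of $\Lambda$ are $a\pm l$, and mirroring $K$ changes the sign of $\Lambda$. The normalization in Theorem \ref{thm:main} is therefore the one for which
\begin{equation}\label{eq:normal}
a+l=D,\qquad a-l=1-\sigma(K),\qquad \sigma(W)=2-\sigma(K).
\end{equation}
We assume this from now on.

For $j\in\Z$, let $\s_j$ be the restriction to $Y$ of the $\mathrm{spin}^c$ structure on $W$ whose first Chern class takes the value $2j-D$ on both $x_1$ and $x_2$. This class has square $2(D-2j)^2/D$. The group $H^2(Y)=\Z^2/\Lambda\Z^2$ is cyclic of odd order $D$, generated by $(1,0)=(0,1)$. Hence $\s_0$ is indeed the spin structure, and $\s_j=\s_0+jT$ for the generator $T=(1,1)$. The conjugate of $\s_j$ is $\s_{D-j}$. We set
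\[
g(t)=\frac{(D-2t)^2}{2D}-\frac{\sigma(W)}4,\qquad\text{so that}\qquad g(t+D)-g(t)=4t .
\]

\subsection{Correction terms}

Correction terms are invariant under conjugation. They are congruent modulo $2$ to $(c_1^2-\sigma)/4$ of any $\mathrm{spin}^c$ filling, definite or not \cite[Theorem 1.2]{OS03}. Thus
\begin{equation}\label{eq:parity}
d(Y,\s_j)\equiv g(j)\pmod 2.
\end{equation}

If $K$ is alternating, then $Y$ is an $L$-space. It bounds a simply connected $4$-manifold $X_G$ whose intersection form is the negative definite Goeritz matrix $G$, and $X_G$ is \emph{sharp} \cite[Proposition 3.2]{OS05}:
\begin{equation}\label{eq:sharp}
d(Y,\s)=\max\Big\{\frac{c_1(\mathfrak t)^2+b_2(X_G)}4:\mathfrak t\in\mathrm{Spin}^c(X_G),\ \mathfrak t|_Y=\s\Big\}.
\end{equation}

\subsection{The link surgery formula}

We use the formula of \cite{MO} in the notation of Zemke \cite{Zbord}. Choose basepoints $w_i,z_i\in L_i$. The link Floer complex $\CFL(L)$ is free and finitely generated over $\F[\cU_1,\cV_1,\cU_2,\cV_2]$. Put $U_i=\cU_i\cV_i$. The \emph{internal degree} is the Maslov grading $\mathrm{gr}_{\mathbf w}$, for which $\cU_i$ has degree $-2$ and $\cV_i$ has degree $0$. Since $l$ is even, the Alexander grading takes values in $\Z^2$. Its $i$th coordinate is lowered by $\cU_i$ and raised by $\cV_i$.

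For $\delta=\delta_1\delta_2$ with $\delta_i\in\{0,+,-\}$, invert $\cV_i$ if $\delta_i=+$ and $\cU_i$ if $\delta_i=-$. Let $A^{\delta}(s)$ be the part of the resulting complex in Alexander grading $s$, and put $A(s)=A^{00}(s)$. The following facts are standard.
\begin{itemize}
\item $U_1$ and $U_2$ induce the same map $U$ on $H_*(A^\delta(s))$, which is a finitely generated $\F[U]$-module of rank one. The inclusions among these complexes induce isomorphisms once $U$ is inverted.
\item If $\delta_1,\delta_2\ne0$, then $H_*(A^\delta(s))\cong\F[U]$ is generated in even degree. That degree is $0$ for $\delta=++$ and $2(s_1+s_2)$ for $\delta=--$.
\item The inclusion of $A(t,t)$ in $A^{++}(t,t)$ is a quasi-isomorphism for $t\gg0$, and its inclusion in $A^{--}(t,t)$ is one for $t\ll0$.
\end{itemize}

Setting $\cU_1=1$, or $\cV_1=1$, gives the knot Floer complex of $L_2$ with a free basepoint $z_1$, or $w_1$. Moving the free basepoint from $z_1$ to $w_1$ along an arc parallel to $L_1$ induces a homotopy equivalence $F_1$ which commutes with $U_1$, $\cU_2$ and $\cV_2$. We define $F_2$ in the same way. If $\Lambda_1,\Lambda_2$ are the rows of $\Lambda$, these give maps
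\[
F_1\colon A^{-\delta_2}(s)\to A^{+\delta_2}(s+\Lambda_1),\qquad
F_2\colon A^{\delta_1-}(s)\to A^{\delta_1+}(s+\Lambda_2).
\]

Fix $j$, and tile the plane by parallelograms with vertex set $(j,j)+\Z\Lambda_1+\Z\Lambda_2$. For each vertex $s$, place
\begin{itemize}
\item $A(s)$ on $s$;
\item $A^{+0}(s)$ on the edge $[s-\Lambda_1,s]$, and $A^{0+}(s)$ on the edge $[s-\Lambda_2,s]$;
\item $A^{++}(s)$ on the face containing these two edges.
\end{itemize}
Let $c_s\in H^2(W)$ take the value $2s_i-D$ on $x_i$. The \emph{total degree} on each of these four complexes is the internal degree plus
\[
\frac{c_s^2+4-3\sigma(W)}4-(\text{dimension of the cell}).
\]
Let $X$ be the product of the complexes on all cells. Its differential is $\F[U_1,U_2]$-linear and has three kinds of components. First, there is the internal differential of each cell. Second, each cell maps to each incident cell of one dimension more. This map is the inclusion if the two cells have the same label $s$, and the inclusion followed by $F_i$ if the label increases by $\Lambda_i$. Third, a vertex $s$ maps to each incident face by the inclusion in the corresponding $A^{\pm\pm}(s)$, followed by a homotopy, defined on $A^{\pm\pm}(s)$, between the two routes through the edges.

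\begin{thm}[Manolescu--Ozsv\'ath {\cite[Theorem 1.1]{MO}}; for gradings, Zemke {\cite[Section 10]{Zgen}}]\label{thm:MO}
With the total degree, $H_*(X)\cong HF^-(Y,\s_j)$ as absolutely graded modules, where $U_1$ and $U_2$ both act as $U$.
\end{thm}

\section{A substitute for the Montesinos trick}\label{sec:formula}

We keep the notation of the previous section and choose $w_2=\tau(w_1)$ and $z_2=\tau(z_1)$. The reflection $(s_1,s_2)\mapsto(s_2,s_1)$ preserves the tiling and the degree shifts. We first lift it to $X$. Put $\bU=U_1^2U_2^2$ and $R=\F[\bU]$.

\begin{lem}\label{lem:rho}
There is a chain map $\rho$ of $\CFL(L)$ with $\rho^2\simeq\mathrm{id}$ which preserves the internal degree and exchanges the indices $1$ and $2$, both on the variables and on the Alexander gradings. There is also an $R$-linear chain map $\tilde\rho\colon X\to X$ of degree zero which sends each cell to its reflection by $\rho$, and whose other components go from a cell to the reflections of the higher-dimensional cells containing it.
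\end{lem}

\begin{proof}
Let $\mathcal H=(S,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ be a Heegaard diagram for $L$. Then $(-S,\boldsymbol\beta,\boldsymbol\alpha,\mathbf w,\mathbf z)$ is a diagram for $L$ with its orientation reversed, so its image $\mathcal H'$ under $\tau$ is again a diagram for $L$. Let $\rho$ be the tautological isomorphism $\CFL(\mathcal H)\to\CFL(\mathcal H')$, which exchanges the indices, followed by the change-of-diagram map back to $\mathcal H$. Change-of-diagram maps are unique up to homotopy \cite{JTZ,Zlink} and commute with the tautological isomorphisms. Since $\tau^2=\mathrm{id}$, it follows that $\rho^2\simeq\mathrm{id}$, exactly as in \cite{HM,DMS}.

For the same reason, $\rho F_1\rho$ is homotopic to the map which moves $z_2$ to $w_2$ along the image under $\tau$ of the arc used for $F_1$. Thus $\rho F_1\simeq\gamma_*F_2\rho$, where $\gamma_*$ moves the free basepoint $w_2$ around a loop $\gamma$. By Zemke's formula (\cite[Theorem D]{Zgraph}; see \cite{Zbord} for the setting of link surgery),
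\[
\gamma_*\simeq\mathrm{id}+\Phi A_\gamma.
\]
Here $A_\gamma$ is a chain map commuting with all the variables, and $\Phi$ is the commutator of the differential with $d/dU_2$. The operator $d/dU_2$ commutes with $\cU_1$, $\cV_1$ and $U_2^2$. Hence there is an $R$-linear homotopy $H_1$ from $\rho F_1$ to $F_2\rho$, defined on $A^{-\delta_2}(s)$ for every $\delta_2$ and compatible with the inclusions. Likewise there is a homotopy $H_2$ from $\rho F_2$ to $F_1\rho$. The map $\rho$ commutes strictly with the inclusions.

Define $\rho_0\colon X\to X$ to be $\rho$ on each cell, together with a component $H_i\circ(\text{inclusion})$ for each component $F_i\circ(\text{inclusion})$ of the differential. The commutator of $\rho_0$ with the differential then has only vertex-to-face components. Each is an inclusion $A(s)\to A^{\pm\pm}(s)$ followed by an $R$-linear map
\[
\psi\colon A^{\pm\pm}(s)\to A^{++}(s')
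\]
of odd internal degree. All the homotopy identities involved hold on $A^{\pm\pm}(s)$, so $\psi$ is a chain map.

The source and target of $\psi$ are free complexes over the principal ideal domain $R$, and their homology is free and lies in even degrees. Each is therefore homotopy equivalent over $R$ to its homology, and $\psi$ is null-homotopic. Adding these null-homotopies to $\rho_0$ gives $\tilde\rho$.
\end{proof}

The line of reflection passes through the vertices $(t,t)$ with $t\equiv j\pmod D$, and through the faces between them. Write $A_t=A(t,t)$ and $B_t=A^{++}(t,t)$. Passing from a vertex through an edge to one of these faces gives maps
\[
v\colon H_*(A_t)\to H_*(B_t),\qquad h\colon H_*(A_t)\to H_*(B_{t+D}).
\]
The map $v$ is induced by inclusion, and $h$ is induced by the inclusion in $A^{--}(t,t)$ followed by an equivalence. The kernel of each is the torsion submodule. Now $\rho$ induces an involution of $H_*(A_t)$ commuting with $U$. It induces the identity on the homology of $A^{++}(t,t)$ and of $A^{--}(t,t)$, which has dimension at most one in each degree. So $v\rho=v$ and $h\rho=h$.

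By \eqref{eq:normal}, the total degree on $A_t$ exceeds the internal degree by $g(t)+\sigma(K)/2$. Call a total degree \emph{even} if it is congruent to $g(j)+\sigma(K)/2$ modulo $2$. For even $n$, define
\[
Z_n=\Big\{(y_t)\in\prod_{t\equiv j}H_n(A_t):\ v(y_{t+D})=h(y_t)\text{ for all }t\Big\}.
\]
The involution $\rho$ acts on $Z_n$ componentwise.

We also need a plus version. For any of our complexes $C$, let $C^+=C[\bU^{-1}]/C$, with degrees lowered by $2$. If $H_*(C)\cong\F[U]$ is generated in degree $d$, then $H_*(C^+)$ is a tower whose lowest element has degree $d$. All $R$-linear maps pass to the plus versions, so we obtain groups $Z_n^+$. For all but finitely many $t$, the modules $H_*(A_t)$ and $H_*(B_t)$ are copies of $\F[U]$, and the total degrees of their generators tend to $+\infty$ with $|t|$. Hence $H_n((\prod A_t)^+)=\prod H_n(A_t^+)$, with only finitely many nonzero factors, and similarly for the $B_t$.

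\begin{lem}\label{lem:MV}
For even $n$ there are subspaces $N,N'\subset Z_n$ and maps $\partial\colon Z_n\to H_{n-1}(X)$, commuting with $U$, such that
\begin{enumerate}
\item $\rho N=N'$;
\item $N+N'=\ker\partial$;
\item $N\cap N'$ is the image of the projection $H_n(X)\to\prod H_n(A_t)$.
\end{enumerate}
The same holds for $Z_n^+$ and $X^+$.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be the quotient complexes of $X$ formed by the cells contained in the closed half-planes $s_1\le s_2$ and $s_1\ge s_2$. Let $\cA=\prod A_t$, a quotient of both, and let $\cB=\prod B_t$, a subcomplex of $X$. Writing $\pi,\pi'$ for the projections to $\cA$, we have an exact sequence
\[
0\to\cB\to X\to P\oplus P'\xrightarrow{\ \pi+\pi'\ }\cA\to0 .
\]
Let $\Delta$ be the mapping cone of $X\to P\oplus P'$. It surjects onto $\cA$, with kernel quasi-isomorphic to a shift of $\cB$. This gives an exact sequence
\[
H_{n-1}(\cB)\to H_n(\Delta)\to H_n(\cA)\to H_{n-2}(\cB).
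\]
To compute the last map, place a cycle of $A_t$ in $P$, take its boundary there, regard the result as a chain of $X$, and take the boundary again. This follows one edge of $P$ into each of $B_t$ and $B_{t+D}$, so the map is $v+h$. The homology of $\cB$ lies in even degrees. Therefore $H_n(\Delta)=Z_n$ for even $n$.

The exact sequence of the cone now reads
\[
H_n(X)\to H_n(P)\oplus H_n(P')\xrightarrow{\ \pi_*+\pi'_*\ }Z_n\xrightarrow{\ \partial\ }H_{n-1}(X).
\]
Taking $N=\im\pi_*$ and $N'=\im\pi'_*$ gives (2) and (3). The map $\tilde\rho$ descends to chain maps $P\to P'$ and $P'\to P$ which cover $\rho$ on $\cA$. So $\rho N\subset N'$ and $\rho N'\subset N$, and (1) follows because $\rho^2=1$ on $Z_n$. The proof of the plus version is identical.
\end{proof}

We next define an integer $V(t)$ for every $t\in\Z$. The \emph{tower} of $H_*(A_t^+)$ is the image of $H_*(A_t[\bU^{-1}])\cong\F[U,U^{-1}]$. Its elements are fixed by $\rho$.
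\begin{itemize}
\item If $\sigma(K)=0$, let $-2V(t)$ be the largest internal degree of a $\rho$-invariant nontorsion element of $H_*(A_t)$.
\item If $\sigma(K)=2$, let $-2V(t)$ be the smallest internal degree of an element of the tower of $H_*(A_t^+)$ which is not in the image of $1+\rho$.
\end{itemize}
In the first case such elements exist, since $H_*(A_t)$ is one-dimensional in very negative even degrees. They have nonzero image under $v$, so $V(t)\ge0$. In the second case $v$ vanishes on $\im(1+\rho)$ but not on the tower element of degree $0$, so again $V(t)\ge0$.

The maps $\cV_1\cV_2\colon A_t\to A_{t+1}$ and $\cU_1\cU_2\colon A_{t+1}\to A_t$ have degrees $0$ and $-4$. They commute with $\rho$ and become isomorphisms when $\bU$ is inverted. In both cases it follows that
\begin{equation}\label{eq:steps}
0\le V(t+1)\le V(t)\le V(t+1)+2 .
\end{equation}

Put $f(t)=g(t)-2V(t)$. By \eqref{eq:steps},
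\begin{equation}\label{eq:fsteps}
4t\le f(t+D)-f(t)\le 4t+4D .
\end{equation}
In particular $f$ attains a minimum on each residue class modulo $D$.

\begin{prop}\label{prop:min}
If $Y$ is an $L$-space, then $d(Y,\s_j)=\min\{f(t):t\equiv j\pmod D\}$.
\end{prop}

\begin{proof}
Write $d=d(Y,\s_j)$, and let $m$ be the minimum on the right.

\emph{Case $\sigma(K)=0$.} By Theorem \ref{thm:MO} and \eqref{eq:parity}, $H_*(X)$ is a copy of $\F[U]$ in even degrees. Let $\xi$ be its generator. We have $\partial=0$, so $Z_n=N+N'$.

If one component of an element of $Z_n$ is nontorsion, then all are, and we call the element \emph{essential}. Conversely, any family of nontorsion elements $y_t\in H_n(A_t)$ lies in $Z_n$, because $H_*(B_t)$ has dimension at most one in each degree. Hence $Z_n$ contains an invariant essential element exactly when $n\le m$.

Let $y\in Z_m$ be invariant and essential. Write $y=u+u'$ with $u\in N$ and $u'\in N'$. Invariance gives
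\[
y+(1+\rho)u'=u+\rho u'=u'+\rho u\ \in\ N\cap N'.
\]
This element is essential, since $v(1+\rho)=0$. By Lemma \ref{lem:MV}(3), it is the image of $U^k\xi$ for some $k\ge0$. So $d\ge m$, and the image of $\xi$ is essential. That image is the only nonzero element of the $\rho$-invariant subspace $N\cap N'$ of $Z_d$, so it is invariant. Hence $d\le m$.

\emph{Case $\sigma(K)=2$.} Now $H_*(X^+)$ is a tower in odd degrees. In $Z_n^+$ we therefore have $N\cap N'=0$, and $N+N'$ has codimension at most one. The first fact shows that an invariant element of $N+N'$ has the form $u+\rho u$. The second shows that $\rho$ acts trivially on $Z_n^+/(N+N')$. Thus, for invariant $y\in Z^+_n$,
\begin{equation}\label{eq:criterion}
\partial y=0\iff y\in(1+\rho)Z_n^+ .
\end{equation}

Let $\theta^n_t\in H_n(A_t^+)$ be the image of the generator of $H_n(A_t[\bU^{-1}])$. Then $\theta^n=(\theta_t^n)$ is an invariant element of $Z_n^+$, and $U\theta^n=\theta^{n-2}$. We claim that $\theta^n\in(1+\rho)Z_n^+$ if and only if $\theta^n_t\in\im(1+\rho)$ for every $t$. One direction is clear. For the other, choose $y_t$ with $(1+\rho)y_t=\theta_t^n$. Adding tower elements to the $y_t$ preserves these equations. Only finitely many $H_*(B_t^+)$ are nonzero in the relevant degree, and $v$ maps the tower onto $H_*(B_t^+)$. So we may correct the $y_t$ in order of increasing $t$ until $(y_t)\in Z_n^+$. This proves the claim.

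The total degree on $A_t$ is shifted by $g(t)+1$. By the claim and \eqref{eq:criterion}, $\partial\theta^n\ne0$ exactly when $n\ge m+1$. Since $\partial$ commutes with $U$, the lowest nonzero element of $H_*(X^+)$ is $\partial\theta^{m+1}$. Hence $d=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le j\le D$. By \eqref{eq:fsteps}, the minimum in Proposition \ref{prop:min} is attained at $t=j$ or at $t=j-D$. Since $g(j-D)=g(j)+4(D-j)$, equation \eqref{eq:main} holds with
\[
V_j=\max\{V(j),\ V(j-D)-2(D-j)\}\ge0 .
\]
By \eqref{eq:steps}, when $j$ increases by one, the first entry decreases by $0$, $1$ or $2$, and the second increases by $0$, $1$ or $2$. Hence $|V_j-V_{j+1}|\le2$, and $V_i\le\max\{V_j,V_k\}$ whenever $j\le i\le k$. Conjugation symmetry gives $V_j=V_{D-j}$. For $j<D/2$ we conclude that $V_{j+1}\le\max\{V_j,V_{D-j}\}=V_j$.
\end{proof}

\section{Changemaker obstructions to untwisting number \texorpdfstring{$1$}{1}}\label{sec:changemaker}

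\begin{proof}[Proof of Theorem \ref{thm:changemaker}]
Here $W$ is positive definite and $l=a-1$. The closed manifold $M=W\cup_Y(-X_G)$ is simply connected and positive definite, so $H_2(M)$ is the standard lattice $\Z^{r+2}$ by Donaldson's theorem \cite{Do}. Both pieces are simply connected, so $H_2(W)$ and $H_2(-X_G)$ are primitive sublattices, and each is the orthogonal complement of the other.

The class $x_1-x_2$ has square $2$ and product $1$ with $x_1$. Hence there is an orthonormal basis $e,e',e_1,\dots,e_r$ in which
\begin{equation}\label{eq:xi}
x_1=(m+1)e+me'+\sum_{i=1}^rb_ie_i,\qquad x_2=me+(m+1)e'+\sum_{i=1}^rb_ie_i,
\end{equation}
with $b_i\ge0$. Put $b_0=2m+1$. Replacing $(e,e')$ by $(-e',-e)$ if necessary, we may assume $b_0>0$. The orthogonal complement of $x_1$ and $x_2$ consists of the vectors $y_0(e+e')+\sum y_ie_i$ with $\sum_{i=0}^r b_iy_i=0$. The Goeritz lattice of a reduced diagram has no vector of square $1$, so every $b_i$ is positive. This proves (1).

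Let $k=D-2j$ with $0\le j\le(D-1)/2$. Characteristic vectors $c$ with $c\cdot x_1=c\cdot x_2=-k$ correspond to extensions of $\s_j$ over $X_G$. By \eqref{eq:sharp} and \eqref{eq:main}, the least square of such a vector is
\[
\frac{2k^2}D+r-4d(Y,\s_j)=r+2+8V_j .
\]
So $V_j=0$ if and only if some such $c$ has all coordinates $\pm1$. The coordinates of $c$ on $e$ and $e'$ must agree. Therefore $V_j=0$ if and only if $k$ is a signed sum $\pm b_0\pm b_1\pm\dots\pm b_r$.

The sum $b=b_0+\dots+b_r$ is congruent to $a$ modulo $2$, so it is odd, and $b\le b_0^2+2\sum_{i\ge1} b_i^2=D$. Thus $V_j=0$ for $k=b$. By Theorem \ref{thm:main}, $V_j=0$ for every smaller positive odd $k$ as well. So every odd $k$ with $|k|\le b$ is a signed sum. The terms with a plus sign add up to $(b+k)/2$, and (2) follows.
\end{proof}

\begin{note}
In Greene's obstruction to $u(K)=1$ \cite{Gr}, one has $b_0=1$ and $(b_1,\dots,b_r)$ is itself a changemaker. Neither condition can be required for twists. The proof of Theorem \ref{thm:genusone} shows that $P(1,3,-5)$ needs $b_0=3$, and that $P(1,7,-7)$ needs $b_1=\dots=b_r=2$.
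\end{note}

\section{Constructing untwistings}\label{sec:constructions}

Our first construction applies to band sums of the Hopf link. These knots are familiar from annulus presentations \cite{AJOT}. Sliding a knot over a cancelling pair to produce twists is a device also used by Livingston \cite{Li}.

\begin{prop}\label{prop:hopf}
If a band move turns the knot $K$ into a Hopf link, then $tu(K)\le1$.
\end{prop}

\begin{proof}
Write $K$ as a band sum of the components of a Hopf link $J_1\cup J_2$, oriented compatibly with $K$. After an isotopy the band is short and flat, and joins two adjacent, oppositely oriented strands. Let $c_0$ be a small circle around these two strands, oriented so that $\lk(c_0,J_1)=1$ and $\lk(c_0,J_2)=-1$. Perform $0$-surgery on $c_0$ and $\eta$-surgery on $J_2$, where $\eta=-\lk(J_1,J_2)$. We identify the resulting manifold, with the knot $J_1$ inside it, in two ways.

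First slide $J_1$ over $J_2$ along the band. Then $J_1$ becomes a copy of $K$ which misses the disk bounded by $c_0$, and $c_0$ is a $0$-framed meridian of $J_2$. The two surgery curves cancel, leaving $(S^3,K)$.

Instead, blow down $J_2$. Since $J_1$ is a meridian of $J_2$, it remains unknotted. The circle $c_0$ becomes a knot $c$ with framing $-\eta$, and
\[
\lk(c,J_1)=1+\eta\lk(J_1,J_2)=0 .
\]
Surgery on $c$ gives $S^3$, so $c$ is unknotted by the theorem of Gordon and Luecke \cite{GL}. Thus $K$ is obtained from the unknot by one twist.
\end{proof}

For the second construction, consider a disk from which three twisted bands $E_1,E_2,E_3$ emerge, as in a pretzel diagram. Suppose that they carry $p$, $q$ and $r$ half twists, and that the edges of the disk and the bands form part of a link diagram.

\begin{lem}\label{lem:lantern}
\leavevmode
\begin{enumerate}
\item If the two edges of each band are oppositely oriented, then the change from $(p,q,r)$ to $(p-4,q-4,r+2)$ is effected by one twist.
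\item The change from $(p,q,r)$ to $(p-2,q-2,r+1)$ is effected by one band move.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a ball, next to the disk, which meets $E_1$ and $E_2$ in two parallel flat strips. Remove neighborhoods of the four ends of the strips from its boundary, obtaining a four-holed sphere $S$. Let $x\subset S$ be the curve which bounds a disk inside the ball separating the strips. Let $y\subset S$ be the curve around the two ends nearest the disk. Outside the ball, $y$ is isotopic to a circle around $E_3$.

The curves $x$ and $y$ meet twice. By the lantern relation, there is a third curve $z\subset S$ for which the Dehn twists satisfy
\[
t_z=t_x^{-1}\,t_{\partial}\,t_y^{-1},
\]
where $t_\partial$ is the product of the four boundary twists. There is also such a curve with the roles of $x$ and $y$ exchanged. A product of Dehn twists is realized by $\pm1$ surgeries on curves in successive levels of a collar of $S$. So, for either sign and a suitable $z$, surgery on $z$ has the same effect as surgeries of the same sign on the four boundary curves, and of the opposite sign on $x$ (innermost) and $y$ (outermost).

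The surgery on $x$ does nothing. The boundary curves add two full twists to each of $E_1$ and $E_2$, and $y$ adds one opposite full twist to $E_3$. Finally, $z$ is unknotted and has linking number zero with the link.

(2) A small ball around the disk meets the link in a trivial three-string tangle $\mathcal T$. On the six-punctured boundary sphere, let $\beta_i$ be the half twist exchanging the two punctures of $E_i$. One string of $\mathcal T$ joins a puncture of $E_1$ to a puncture of $E_3$. Let $t$ be the Dehn twist about the round curve enclosing that puncture of $E_3$ and both punctures of $E_1$. This curve bounds a disk meeting $\mathcal T$ once, so $t\mathcal T=\mathcal T$.

The full twist in the three-strand braid group is $(\sigma_2\sigma_1^2)^2$. Double the first strand, so that the four strands are those of $E_1$ and $E_3$. Then $\sigma_1^2$ becomes $t\beta_1^{-2}$, and the full twist becomes $\beta_2^2\beta_1^{-2}$, because a curve around these four punctures is also a curve around the two punctures of $E_2$. Since $\beta_1$ commutes with $t$ and $\beta_3$, we obtain $(\beta_3t)^2=\beta_1^2\beta_2^2$. Hence
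\[
\beta_1^{-2}\beta_2^{-2}\beta_3\,\mathcal T=t^{-1}\beta_3^{-1}t^{-1}\,\mathcal T=(t^{-1}\beta_3^{-1}t)\,\mathcal T .
\]
The class $t^{-1}\beta_3^{-1}t$ is a half twist along an arc. It inserts one crossing between two strands, which is a band move.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:genusone}]
The knot $P(1,-1,r)$ is trivial. A crossing change takes $P(1,1,r)$ to it. \.{I}nce's move \cite[Lemma 3.3]{In}, a single twist which removes four full twists from two strands, takes $P(1,7,r)$ to it. Lemma \ref{lem:lantern}(1) takes $P(3,5,r)$ to $P(-1,1,r+2)$. Cutting the first band of $P(1,r,\pm2-r)$ leaves a Hopf link, so Proposition \ref{prop:hopf} applies. Thus all the listed knots have $tu\le1$.

Every genus one knot has $tu\le2$ \cite{Li}, so it remains to show that the list is complete. By \cite{St}, an alternating knot of genus one is, up to mirroring, either $P(p,q,r)$ with $p,q,r$ odd and positive, or the two-bridge knot $K_{m,n}=P(1,2m-1,-2n-1)$ with $m,n\ge1$. The first kind has signature $\pm2$ and the second has signature $0$. Suppose that $tu(K)=1$.

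\emph{Signature $\pm2$.} Mirror $K$ so that $\sigma(K)=2$. We may assume $D\ge7$, since otherwise $p=q=r=1$. The pretzel Seifert surface is a checkerboard surface, with positive definite even Goeritz lattice
\[
\Gamma=\{y\in\Z^3:y_1+y_2+y_3=0\},\qquad |y|^2=py_1^2+qy_2^2+ry_3^2 .
\]
Its characteristic covectors are the elements of $2\Gamma^*$. So \eqref{eq:sharp}, applied to the mirror of $K$, shows that for $u\in\Gamma^*/\Gamma=H^2(Y)$,
\[
d(Y,\s_0+u)=\min\{|\xi|^2:\xi\in u\}-\tfrac12 .
\]
Take $u=\frac{D-1}2T$, so that $3u=\frac{D-3}2T$. Let $\xi\in u$ and $\xi'\in3u$ be shortest vectors. Theorem \ref{thm:main} gives
\[
|\xi|^2=\frac12+\frac1{2D}-2V_{(D-1)/2},\qquad |\xi'|^2=\frac12+\frac9{2D}-2V_{(D-3)/2}.
\]
Both $V$'s are nonnegative integers and $D\ge7$, so both vanish.

Let $y=3\xi-\xi'\in\Gamma$ and $k=\xi\cdot y\in\Z$. Expanding $|\xi'|^2=|3\xi-y|^2$ gives $|y|^2=6k-4$. The Cauchy--Schwarz inequality gives $k^2\le\frac47(6k-4)$, so $k$ is $1$ or $2$, and $|y|^2$ is $2$ or $8$. Up to order, the absolute values of the coordinates of $y$ are then $(1,1,0)$, $(2,2,0)$ or $(1,1,2)$. In the first case two of $p,q,r$ add up to $2$ or $8$. In the other cases two of them equal $1$. So $K$ is on the list.

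\emph{Signature $0$.} The mirror of $K_{m,n}$ is $K_{n,m}$, and $D=4mn+1$. One Tait graph is a cycle made of $2n$ single edges and one $2m$-fold edge. The other has $m$ and $n$ exchanged. After exchanging $m$ and $n$ if necessary, Theorem \ref{thm:changemaker} applies to the first. So $\Gamma(b_0;b_1,\dots,b_{2n})$ has a basis $v_0,v_1,\dots,v_{2n-1}$ with $|v_0|^2=2m+1$ and $|v_i|^2=2$ for $i\ge1$, in which consecutive vectors have product $-1$ and all other products vanish.

Let $e_0,\dots,e_{2n}$ be the coordinate vectors. The vectors of square $2$ in this lattice are the $e_i-e_k$ with $i,k\ge1$ and $b_i=b_k$. After reordering coordinates and possibly negating the basis, we have $v_i=e_i-e_{i+1}$ for $i\ge1$. Hence $b_1=\dots=b_{2n}=b$, say, and
\[
4mn+1=b_0^2+4nb^2 .
\]
The changemaker condition leaves two possibilities. The first is $b=2$ and $b_0=1$, which gives $m=4$.

The second is $b=1$ and $b_0\le2n+1$. The products of $v_0$ with the other $v_i$ force
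\[
v_0=y_0e_0+k(e_1+\dots+e_{2n})-e_1
\]
for some integers $y_0$ and $k$. The lattice contains $e_0-b_0e_1$, so $y_0=\pm1$. Hence $b_0=\pm(2nk-1)$, so $b_0$ is $1$, $2n-1$ or $2n+1$. These give $m=1$, $m=n$ and $m=n+2$. In all four cases $K_{m,n}$ is on the list.
\end{proof}

\begin{note}\label{note:compare}
Condition (1) of Theorem \ref{thm:changemaker}, with $\gcd(b_0,\dots,b_r)=1$, already implies the existence of the positive, even matching required by \.{I}nce's obstruction \cite[Sections 4 and 5]{In}. Indeed, \eqref{eq:xi} then embeds his rank two form, up to sign, primitively in $\Z^{r+2}$ with complement $-G$. This identifies the two discriminant groups, which have odd order. Characteristic covectors in corresponding classes add up to a characteristic vector of $\Z^{r+2}$, whose square lies in $r+2+8\Z_{\ge0}$. This is the required inequality and congruence.

Now $K_{b^2,n}$ has Goeritz lattice $\Gamma(1;b,\dots,b)$, with $v_0=be_0-e_1$. So for one sign of twist it passes \.{I}nce's test, for all $b$ and $n$. By Theorem \ref{thm:genusone}, its untwisting number is $2$ whenever $b\ge3$ and $n\notin\{1,4,b^2,b^2\pm2\}$.

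In signature $\pm2$, Theorem \ref{thm:genusone} gives $tu(P(5,5,7))=2$. The Seifert form cannot detect this, because one twist takes $P(5,5,7)$ to $P(-3,5,7)$, which has Alexander polynomial $1$.
\end{note}

\begin{proof}[Proof of Theorem \ref{thm:six}]
By Proposition \ref{prop:hopf}, it suffices to find a band move from each knot to a Hopf link. We use weighted Tait graphs. An edge of weight $n$ between $u$ and $v$, written $uv^n$, stands for $|n|$ parallel edges with the sign of $n$. Weight $1$ is omitted from the notation, and weight $0$ means that there is no edge. Parallel edges may be merged and loops deleted, by flypes and Reidemeister moves. We use three operations.
\begin{itemize}
\item $\mathrm I(u,v)$: if $u$ and $v$ lie on a common face, subtract $1$ from the weight of $uv$. This inserts a crossing, so it is a band move.
\item $\mathrm{II}(w;u,v)$: if $wu$ and $wv$ are consecutive on a face, subtract $2$ from each of their weights and add $1$ to that of $uv$. This is a band move by Lemma \ref{lem:lantern}(2).
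\item \emph{Removing} a vertex which has exactly three edges, of weights $1,1,-1$, going to $u,v,w$ respectively: delete it, add $1$ to $uv$, and subtract $1$ from each of $uw$ and $vw$. We allow $u=v$. This is a Reidemeister III move.
\end{itemize}
The table gives the Conway symbol and a Tait graph of each knot, a band move, the vertices to be removed in order, and the result. Each graph can be drawn so that the band move is possible.
\begin{center}
\small
\begin{tabular}{llllll}
Knot & Symbol & Tait graph & Band move & Remove & Result\\ \hline
$10_{22}$ & $3313$ & $oa^3,ob^3,od,ab,bc,cd$ & $\mathrm I(a,c)$ & $c,d$ & $oa^2,ob^4,ab^{-1}$\\
$10_{34}$ & $2512$ & $oa,ob^5,oc^2,ab,bc$ & $\mathrm{II}(o;a,c)$ & $a$ & $bc^2,ob^4,oc^{-1}$\\
$10_{35}$ & $2422$ & $oa^2,oc^4,od,ab,bc,cd$ & $\mathrm{II}(o;c,d)$ & $d$ & $oa^2,ab,bc$\\
$10_{48}$ & $41,3,2$ & $oa^3,oe^2,ae,ab,bc,cd,de$ & $\mathrm I(o,b)$ & $b,c,d$ & $ae^2,oe$\\
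$10_{87}$ & $.22.20$ & $oa^2,ob^2,oc,od,ab,ac,ad,bc$ & $\mathrm{II}(o;b,d)$ & $d,o$ & $ac^2,ab$\\
$10_{90}$ & $.3.2.2$ & $oa^3,oc,od,ab,ac,bc^2,bd$ & $\mathrm{II}(o;a,c)$ & $o,d$ & $ab^2,bc$
\end{tabular}
\end{center}
The first two results are the pretzel link $P(2,4,-1)$. This is a two-bridge link of determinant $2$, hence a Hopf link. The last four are diagrams of the Hopf link with nugatory crossings.
\end{proof}

These examples suggest an analogue of McCoy's theorem, which we have been unable to prove or disprove.

\begin{question}\label{q:converse}
If an alternating knot of signature zero satisfies the conclusion of Theorem \ref{thm:changemaker}, must it have untwisting number one?
\end{question}

\end{document}
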